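\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Steklov eigenfunctions with unbounded potentials]{Sharp $L^p$ estimates for Steklov eigenfunctions with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Steklov problem on a compact manifold whose boundary has dimension $n\ge2$ and carries a real potential in $L^q$, $n<q<\infty$. We show that the $L^p$ eigenfunction estimate of Huang--Sire--Wang--Zhang for bounded potentials extends to this class, for a given $p>2$, if and only if $q>2n$ and $p\ge\frac{2(n+1)}{n-1}\cdot\frac{q-n}{q-n-1}$. For $q\ge2n$ we find the optimal power of the eigenvalue for every $p\ge2$. The necessity of $q>2n$ comes from a Besicovitch-type construction.
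\end{abstract}
\maketitle

\section{Introduction}
Sogge's $L^p$ bounds for eigenfunctions \cite{sogge88} are stable under very singular perturbations. They hold for $-\Delta_g+V$ with critically singular $V$ by Blair--Sire--Sogge \cite{BSS}, and there are similar results for $(-\Delta_g)^{\alpha/2}+V$ with $\alpha\ge\frac{2n}{n+1}$ by Huang--Sire--Zhang \cite{HSZ} and Cuenin \cite{Cu}. The Steklov problem has order $\alpha=1$, which is below this range. The subject of this paper is the effect of an unbounded potential on its eigenfunctions.

Let $(\Omega,h)$ be a smooth compact connected Riemannian manifold of dimension $n+1\ge3$ with boundary $(M,g)$ and outer unit normal $\nu$. Given a real function $V$ on $M$, consider
\[\begin{cases}\Delta_he_\la=0&\text{in }\Omega,\\ \partial_\nu e_\la+Ve_\la=\la e_\la&\text{on }M.\end{cases}\]
Equivalently, $e_\la$ is the harmonic extension of a solution of $(\D+V)e_\la=\la e_\la$ on $M$, where $\D$ is the Dirichlet-to-Neumann operator. Recall that $\D$ is nonnegative and self-adjoint, and that
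\[\D=P+P_0,\qquad P=\sqrt{-\Delta_g},\]
where $P_0$ is a classical pseudo-differential operator of order zero \cite[Chapter 12, Appendix C]{Taylor}. We assume that $V\in L^q(M)$ with $q>n$. Then $V:H^1\to L^2$ is compact, so $\D+V$ is self-adjoint on $H^1(M)$ and has discrete spectrum. Its eigenfunctions belong to $W^{1,q}(M)\subset C(M)$ by elliptic bootstrapping.

For $V\in L^\infty(M)$ and $\la\ge1$, Huang--Sire--Wang--Zhang \cite[Theorem 1]{HSWZ} proved
\begin{equation}\label{old}
\|e_\la\|_{L^p(\Omega)}\ls\la^{-\frac1p+\sigma(p)}\|e_\la\|_{L^2(M)},\qquad2\le p\le\infty,
\end{equation}
with Sogge's exponent $\sigma(p)=\max\{\frac{n-1}2(\frac12-\frac1p),\frac{n-1}2-\frac np\}$. The two entries of the maximum agree at $p_c=\frac{2(n+1)}{n-1}$. For potentials in $L^q$ the relevant exponent is
\[\sigma(p,q)=\max\Big\{\kappa(q)\Big(\frac12-\frac1p\Big),\ \frac{n-1}2-\frac np\Big\},\qquad\kappa(q)=\frac{(n-1)q}{2q-n-1}.\]
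For $q\ge2n$ its two entries agree at
\[p(q)=\frac{2(n+1)}{n-1}\cdot\frac{q-n}{q-n-1},\]
and $\sigma(p,q)=\sigma(p)$ for $p\ge p(q)$. Our main result is the following theorem, of which \eqref{old} is the limiting case $q=\infty$.

\begin{theorem}\label{main}
Let $V\in L^q(M)$ with $2n<q<\infty$. If $\la\ge1$, then
\begin{equation}\label{new}
\|e_\la\|_{L^p(\Omega)}\le C\la^{-\frac1p+\sigma(p,q)}\|e_\la\|_{L^2(M)},\qquad2\le p\le\infty.
\end{equation}
If $n<q\le2n$, then \eqref{new} holds for $2\le p<p(2n)=\frac{2n(n+1)}{(n-1)^2}$. If $q=2n$, it holds for the remaining $p$ with an extra factor $\log(2+\la)$. The constant depends only on $\Omega,p,q$ and an upper bound for $\|V\|_{L^q}$.
\end{theorem}

The second entry of $\sigma(p,q)$ is attained with $V=0$ on the unit ball, by the extensions of zonal spherical harmonics (see \cite{HSWZ}). The first entry cannot be lowered on any manifold. We say that a property holds for generic $V\in L^q(M)$ if it holds on a dense $G_\delta$ subset of the real space $L^q(M)$.

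\begin{theorem}\label{tube}
Let $\Omega$ be arbitrary and $n<q<\infty$. For generic $V\in L^q(M)$ there is a sequence of eigenfunctions with $\la\to\infty$ such that
\[\|e_\la\|_{L^p(\Omega)}\ge\la^{-\frac1p+\kappa(q)(\frac12-\frac1p)-o(1)}\|e_\la\|_{L^2(M)},\qquad2\le p\le\infty.\]
\end{theorem}

So the power of $\la$ is optimal in every case of Theorem \ref{main}. Our third result shows that some loss at $q=2n$ is unavoidable.

\begin{theorem}\label{point}
Suppose that $M$ is the flat torus $\R^n/2\pi\mathbb Z^n$ and that $h$ is a product metric near $M$. For generic $V\in L^{2n}(M)$ there is a sequence of eigenfunctions with $\la\to\infty$ such that
\[\frac{\|e_\la\|_{L^p(\Omega)}}{\la^{-\frac1p+\sigma(p)}\|e_\la\|_{L^2(M)}}\to\infty,\qquad p_c\le p\le\infty.\]
\end{theorem}

An example of such an $\Omega$ is the product of a flat $(n-1)$-torus and a disc with a cylindrical collar. Together the three theorems give the exact range of \eqref{old}.

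\begin{corollary}
Let $n<q<\infty$ and $2<p\le\infty$. Then \eqref{old} holds for every $\Omega$ and every $V\in L^q(M)$ if and only if $q>2n$ and $p\ge p(q)$.
\end{corollary}

Indeed, $\kappa(q)(\frac12-\frac1p)>\sigma(p)$ if $2<p\le p_c$, and also if $q>2n$ and $2<p<p(q)$. Theorem \ref{tube} excludes these cases. Theorem \ref{point} excludes $q\le2n$, $p\ge p_c$, because then $L^{2n}\subset L^q$. We do not determine the optimal power when $n<q<2n$ and $p>p(2n)$.

As far as we know, \eqref{old} was previously available only for bounded potentials. The same restriction appears for $\sqrt{-\Delta_g}+V$ in \cite[Remark 1]{HSZ}, and the later estimates of Wang--Zhang \cite{WZ} concern the problem without potential. Theorem \ref{tube} is modelled on the Euclidean examples of embedded eigenvalues due to Ionescu--Jerison \cite{IJ}, which were simplified by Frank--Simon \cite{FS} and extended to other symbols by Cuenin \cite{Cu2}. The proof of Theorem \ref{point} borrows from Fefferman \cite{Fe} the use of a Besicovitch configuration with random signs.

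Theorem \ref{main} is an immediate consequence of two lemmas. The first is a spectral cluster estimate on the boundary.

\begin{lemma}\label{cluster}
In each case of Theorem \ref{main}, with the same logarithm in the last one,
\[\|\one_{[\la,\la+1]}(\D+V)\|_{L^2(M)\to L^p(M)}\ls\la^{\sigma(p,q)}.\]
\end{lemma}

\begin{lemma}\label{interior}
If $V\in L^q(M)$, $n<q<\infty$, and $\la\ge1$, then
\[\|e_\la\|_{L^p(\Omega)}\approx\la^{-\frac1p}\|e_\la\|_{L^p(M)},\qquad2\le p\le\infty.\]
\end{lemma}

The upper bound in Lemma \ref{interior} is in \cite{HSWZ} for bounded $V$, and both bounds are in \cite{WZ} for $V=0$. The boundary estimate in \cite{HSWZ} rests on the $L^2$ boundedness of multiplication by $V$. We can only place $Ve_\la$ in $L^s$ with $s<2$, and we balance this information against the $L^2$ norm of $e_\la$ at each dyadic distance from the frequency $\la$.

Section 2 collects the kernel bounds that we need. Lemmas \ref{cluster} and \ref{interior} are proved in Sections 3 and 4. In Section 5 we show how to turn an approximate eigenfunction into an exact one by changing the potential. This is applied in Sections 6 and 7 to prove Theorems \ref{tube} and \ref{point}.

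We write $\|\cdot\|_p$ for the norm of $L^p(M)$ and $|S|$ for the measure of a set $S$. The constants implied by $\ls$, $\gs$ and $\approx$ never depend on $\la$. In Sections 3 and 4 they depend on $V$ only through a bound for $\|V\|_q$. If $M$ is disconnected, $d_g$ is a large fixed constant between different components.

\section{Kernel bounds}
The results of this section are standard. Fix an even $\chi\in C_0^\infty((-4,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. Put $\beta_0=\chi$ and $\beta_\ell(\varrho)=\chi(2^{-\ell}\varrho)-\chi(2^{1-\ell}\varrho)$ for $\ell\ge1$.

\begin{lemma}\label{kernel}
Let $Q=P$ or $Q=\D$, and let $b$ range over a bounded set of functions in $C_0^\infty(\R)$ that are constant on a fixed neighborhood of $0$. For $R\ge1$ and every $N$,
\[|b(Q/R)(x,y)|\ls R^n(1+Rd_g(x,y))^{-N}.\]
In particular $\|b(Q/R)\|_{L^s\to L^p}\ls R^{n(\frac1s-\frac1p)}$ for $1\le s\le p\le\infty$.
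\end{lemma}
\begin{proof}
The bound $O(R^n)$ follows from the local Weyl law. The map $m\mapsto m(Q)$ sends bounded sets of symbols of order $N$ to bounded sets of pseudo-differential operators of order $N$ (see \cite[Theorem 4.3.1]{fio}). Applied to $R^N(b(\cdot/R)-b(0))$, this gives the bound $O(R^{-N}d_g^{-n-N})$ off the diagonal.
\end{proof}

\begin{lemma}\label{elliptic}
Let $R\ge1$ and suppose that $|m^{(k)}(\varrho)|\le C_k(\varrho+R)^{-1-k}$ for all $\varrho\ge0$ and $k\ge0$. If $n<q<\infty$, $2\le p\le\infty$ and $\frac1s=\frac1p+\frac1q$, then $\|m(P)\|_{L^s\to L^p}\ls R^{\frac nq-1}$.
\end{lemma}
\begin{proof}
The norm of $(\beta_\ell m)(P)$ is $O(2^{\ell n/q}(2^\ell+R)^{-1})$. For $\ell\ge1$ this is Lemma \ref{kernel}, and for $\ell=0$ only finitely many eigenfunctions of $P$ are involved. Now sum over $\ell$, using $0<n/q<1$.
\end{proof}

\begin{lemma}\label{wave}
Let $\beta\in C_0^\infty((0,\infty))$. There is $\delta>0$ such that for $|t|\le\delta$, $\la\ge1$ and every $N$,
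\[|(\beta(P/\la)e^{itP})(x,y)|\ls\la^n(1+\la|t|)^{-\frac{n-1}2}\big(1+\la\big||t|-d_g(x,y)\big|\big)^{-N}.\]
\end{lemma}
This is the usual dispersive estimate. To recall its origin, write $\beta(P/\la)e^{itP}=\frac\la\pi\int\hat\beta(\la(t'-t))\cos(t'P)\,dt'$. By the Hadamard parametrix \cite[Theorem 3.1.5]{hangzhou}, the kernel equals $\la^n\int_{\R^n}e^{i\la(d_g(x,y)\xi_1+t|\xi|)}\alpha(|\xi|)\,d\xi$ up to $O(\la^{-N})$, where $\alpha=\alpha_{\la,t,x,y}$ is bounded in $C_0^\infty((0,\infty))$. One then uses stationary phase in $\xi/|\xi|$ and integration by parts in $|\xi|$.

\section{Boundary estimates: proof of Lemma \ref{cluster}}
We shall use Sogge's estimate \cite{sogge88}
\begin{equation}\label{sogge}
\|\one_{[k,k+1)}(P)\|_{L^2\to L^p}\ls(1+k)^{\sigma(p)},\qquad k\ge0,\quad2\le p\le\infty.
\end{equation}
Fix $\beta\in C_0^\infty((\frac14,4))$ with $\beta(1)=1$, and let $B=\beta(P/\la)$. Choose an even Schwartz function $\phi$ with $\phi(0)=1$ and $\hat\phi$ supported in $\{\delta/4\le|t|\le\delta/2\}$. Set
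\[\psi(\varrho)=\phi(\varrho)-\phi(2\varrho),\qquad m(\varrho)=\psi(\varrho)/\varrho.\]
Both are Schwartz functions vanishing at $0$. The function $\hat\psi$ is supported in $\{\delta/4\le|t|\le\delta\}$ and has integral zero on each half-line. As $\hat m$ is a multiple of its primitive, $\hat m$ is supported in the same set.

Let $\mu$ run over the powers of two in $[1,\la]$. For $u\in H^1(M)$ put $F=(P-\la)u$ and
\[u_\mu=B\psi\Big(\frac{P-\la}\mu\Big)u=T_\mu F,\qquad\text{where}\quad T_\mu=\mu^{-1}Bm\Big(\frac{P-\la}\mu\Big).\]
This is a variant of the dyadic decomposition of the resolvent in \cite{BSSY,HSZ}. The vanishing of $\psi$ and $m$ at $0$ makes the pieces almost orthogonal, which allows us to reach the endpoint $p=p(q)$.

\begin{proposition}\label{mult}
Let $2n<a<\infty$, $\frac1s=\frac12+\frac1a$ and $\theta=\frac a{2(a-n)}$. Then
\[\Big\|\sum_\mu|u_\mu|\Big\|_{p(a)}\ls\la^{\sigma(p(a))}\|u\|_2^{1-\theta}\|F\|_s^\theta.\]
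For $a=2n$ the same holds with an extra factor $\log(2+\la)$.
\end{proposition}
\begin{proof}
Let $w$ be $\psi$ or $m$, and let $w_{k\mu}$ be the supremum of $|w((\varrho-\la)/\mu)|$ over $\varrho\in[k,k+1)$. Then
\[w_{k\mu}\ls\min\Big\{\frac{1+|k-\la|}\mu,\ \frac{\mu^2}{(1+|k-\la|)^2}\Big\},\]
so $\sum_kw_{k\mu}\ls\mu$ and $\sum_\mu w_{k\mu}\ls1$. Writing $f_k=\one_{[k,k+1)}(P)f$, we get from \eqref{sogge} and Cauchy--Schwarz
\begin{equation}\label{square}
\sum_\mu\frac1\mu\Big\|Bw\Big(\frac{P-\la}\mu\Big)f\Big\|_{p_c}^2\ls\la^{2\sigma(p_c)}\sum_\mu\frac1\mu\Big(\sum_kw_{k\mu}\|f_k\|_2\Big)^2\ls\la^{2\sigma(p_c)}\|f\|_2^2.
\end{equation}
Next, $T_\mu=\frac1{2\pi}\int\hat m(\mu t)e^{-it\la}Be^{itP}dt$, and $\delta/(4\mu)\le|t|\le\delta/\mu$ in this integral. Lemma \ref{wave} gives
\begin{equation}\label{sup}
\|T_\mu\|_{L^1\to L^\infty}\ls\la^{n-1}(\la/\mu)^{-\frac{n-1}2}=(\la\mu)^{\frac{n-1}2}.
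\end{equation}
Consider the analytic family $F\mapsto(\mu^{(1-nz)/2}T_\mu F)_\mu$. By \eqref{square} it maps $L^2$ to $\ell^{p_c}L^{p_c}$ with norm $O(\la^{\sigma(p_c)})$ when $\re z=0$. By \eqref{sup} it maps $L^1$ to $\ell^\infty L^\infty$ with norm $O(\la^{\sigma(\infty)})$ when $\re z=1$. Since $\sigma(p)$ is affine in $1/p$ for $p\ge p_c$, interpolation at $z=2/a$ yields
\begin{equation}\label{vector}
\Big(\sum_\mu\|\mu^{\frac12-\frac na}u_\mu\|_r^r\Big)^{\frac1r}\ls\la^{\sigma(r)}\|F\|_s,\qquad\frac1r=\Big(1-\frac2a\Big)\frac1{p_c}.
\end{equation}
If $a=2n$, then $r=p(2n)$ and $\theta=1$, and we simply sum over $\mu$.

If $a>2n$, let $G_0=\sup_\mu\mu^{-\frac12}|u_\mu|$ and $G_1=\sup_\mu\mu^{\frac12-\frac na}|u_\mu|$. By \eqref{square} and \eqref{vector},
\[\|G_0\|_{p_c}\ls\la^{\sigma(p_c)}\|u\|_2,\qquad\|G_1\|_r\ls\la^{\sigma(r)}\|F\|_s.\]
We sum two geometric series at each point, as in Hedberg \cite{He}:
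\[\sum_\mu|u_\mu|\le\sum_\mu\min\{\mu^{\frac12}G_0,\ \mu^{\frac na-\frac12}G_1\}\ls G_0^{1-\theta}G_1^\theta.\]
Since $\frac{1-\theta}{p_c}+\frac\theta r=\frac1{p(a)}$, H\"older's inequality finishes the proof.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{cluster}.}
Let $\Pi=\one_{[\la,\la+1]}(\D+V)$ and $N_p=\|\Pi\|_{L^2\to L^p}$. This is finite, since the range of $\Pi$ is a finite dimensional space of continuous functions. Let $u=\Pi u$ with $\|u\|_2\le1$, and write
\[F=(P-\la)u=(\D+V-\la)u-P_0u-Vu.\]
The first term on the right is again in the unit ball of the range of $\Pi$, and $P_0$ is bounded on $L^s$ for $1<s<\infty$. Hence
\begin{equation}\label{F}
\|F\|_s\ls N_r\qquad\text{if }\ \tfrac1s=\tfrac1r+\tfrac1q,\quad2\le r\le\infty.
\end{equation}
For $R\ge\la$, Lemma \ref{elliptic} applies to $(1-\chi(\varrho/R))/(\varrho-\la)$ and gives
\begin{equation}\label{high}
\|u-\chi(P/R)u\|_p\ls R^{\frac nq-1}\|F\|_s,\qquad\tfrac1s=\tfrac1p+\tfrac1q.
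\end{equation}
If $R$ is a large fixed multiple of $\la$, the left side is at most $N_p/2$. Lemma \ref{kernel} then shows that
\begin{equation}\label{bern}
N_p\ls\la^{n(\frac1r-\frac1p)}N_r,\qquad2\le r\le p\le\infty.
\end{equation}
As $N_2\le1$, we may now assume that $\la$ is large.

Let $\mu_*\in(\la/2,\la]$ be the largest $\mu$, and let $b(\varrho)=\beta(\varrho)\phi(\la(\varrho-1)/\mu_*)$. The sum over $\mu$ telescopes:
\[b(P/\la)u=B\phi(2(P-\la))u+\sum_\mu u_\mu.\]
The first term on the right is $O(\la^{\sigma(p)})$ in $L^p$ by \eqref{sogge}. Since $b(1)=1$, Lemma \ref{elliptic} applies to $(1-b(\varrho/\la))/(\varrho-\la)$ with $R=\la$. Thus $\|u-b(P/\la)u\|_p\ls\la^{n/q-1}N_p$, which can be absorbed. We obtain
\begin{equation}\label{reduce}
N_p\ls\la^{\sigma(p)}+\sup_u\Big\|\sum_\mu u_\mu\Big\|_p.
\end{equation}
With $a$ and $\theta$ as in Proposition \ref{mult}, direct computation gives
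\begin{equation}\label{arith}
\sigma(p(a))=\kappa(a)\Big(\frac12-\frac1{p(a)}\Big)=\frac{n-1}{n+1}\theta,\qquad\frac1{\kappa(q)}=\frac2{n-1}-\frac{n+1}{(n-1)q}.
\end{equation}

\noindent\textbf{Case 1}: $q\ge2n$. Use Proposition \ref{mult} with $a=q$ and \eqref{F} with $r=2$. By \eqref{reduce}, $N_{p(q)}\ls\la^{\sigma(p(q))}$, with an extra logarithm if $q=2n$. The range $p\ge p(q)$ follows from \eqref{bern}. If $q>2n$, the range $p\le p(q)$ follows from H\"older's inequality and \eqref{arith}.

\noindent\textbf{Case 2}: $n<q\le2n$ and $p<p(2n)$. By H\"older's inequality we may assume $p=p(a)$, with $a>2n$ as close to $2n$ as we wish. Put $x=\frac12-\frac1p$ and $y=\frac1q-\frac1a$, so that $0<y<\frac1{n+1}<x$. If $\frac1r=\frac12-y$, then $N_r\le N_p^{y/x}$ and $\frac1r+\frac1q=\frac12+\frac1a$. So \eqref{F}, \eqref{reduce} and Proposition \ref{mult} give
\[N_p\ls\la^{\sigma(p)}\big(1+N_p^{\theta y/x}\big),\qquad\text{and hence}\qquad N_p\ls\la^{\frac{\sigma(p)x}{x-\theta y}}.\]
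By \eqref{arith}, $\frac{x-\theta y}{\sigma(p)}=\frac1{\kappa(a)}-\frac{n+1}{n-1}y=\frac1{\kappa(q)}$. Thus $N_p\ls\la^{\kappa(q)x}$.\qed

\section{Interior estimates: proof of Lemma \ref{interior}}
The case $p=\infty$ is the maximum principle, so let $p<\infty$. With $F=(P-\la)e_\la=-(P_0+V)e_\la$ and $\frac1s=\frac1p+\frac1q$, we have $\|F\|_s\ls\|e_\la\|_p$.

For the upper bound we follow \cite[Section 5]{HSWZ}. The harmonic extension operator $\mathcal H$ maps $H^{-1/2}(M)$ to $L^2(\Omega)$ and $L^\infty(M)$ to $L^\infty(\Omega)$. By interpolation,
\[\|\mathcal H\beta_\ell(P)f\|_{L^p(\Omega)}\ls2^{-\ell/p}\|f\|_p.\]
Let $\tilde\beta_\ell=\sum_{|j-\ell|\le2}\beta_j$, so that $\beta_\ell=\beta_\ell\tilde\beta_\ell$. Since $\la e_\la=Pe_\la-F$, Lemma \ref{kernel} gives
\[\la\|\tilde\beta_\ell(P)e_\la\|_p\ls2^\ell\|e_\la\|_p+2^{\ell n/q}\|F\|_s\ls2^\ell\|e_\la\|_p.\]
Therefore
\[\|e_\la\|_{L^p(\Omega)}\ls\sum_\ell2^{-\ell/p}\min\{1,2^\ell/\la\}\|e_\la\|_p\ls\la^{-1/p}\|e_\la\|_p.\]

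For the lower bound let $R$ be a large fixed multiple of $\la$. Then $\|e_\la\|_p\le2\|\chi(P/R)e_\la\|_p$ by \eqref{high}. Given $f\in L^{p'}(M)$, define $\Phi(t,x)=-t\chi(Rt)\,\chi(P/R)f(x)$ in boundary normal coordinates. On $M$ we have $\Phi=0$ and $\partial_\nu\Phi=\chi(P/R)f$. Lemma \ref{kernel} and elliptic regularity give $\|\chi(P/R)f\|_{W^{2,p'}}\ls R^2\|f\|_{p'}$, and hence $\|\Delta_h\Phi\|_{L^{p'}(\Omega)}\ls R^{1/p}\|f\|_{p'}$. By Green's formula,
\[\Big|\int_Mf\,\chi(P/R)e_\la\Big|=\Big|\int_\Omega e_\la\Delta_h\Phi\Big|\ls\la^{1/p}\|e_\la\|_{L^p(\Omega)}\|f\|_{p'}.\]
This proves Lemma \ref{interior}, and with it Theorem \ref{main}.\qed

\section{From approximate to exact eigenfunctions}
A real function $u$ is formally an eigenfunction for the potential $-(\D-\la)u/u$, but this quotient is in general singular on the zero set of $u$. The next lemma removes the numerator near that set. Given $\la\ge1$, we call a continuous function $\tau>0$ \emph{$(C_0,K)$-tempered}, and a measurable set $Z$ \emph{$\eta$-thin}, if respectively
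\[\tau(y)\le C_0(1+\la d_g(x,y))^K\tau(x),\qquad|Z\cap B(x,\la^{-1})|\le\eta\la^{-n}\qquad\text{for all }x,y\in M.\]

\begin{lemma}\label{correct}
For all $C_0,K$ there are $\eta,C>0$, independent of $\la$, with the following property. Let $\tau$ be $(C_0,K)$-tempered, let $Z$ be $\eta$-thin, and let $V_0,f$ be real functions with $\|V_0\|_\infty+\|f/\tau\|_\infty\le\eta\la$. Then there is a real $v\in H^1(M)$ with $|v|\le\tau/2$ such that
\[f_1=f+(\D+V_0-\la)v\]
vanishes on $Z$ and satisfies $\|f_1/\tau\|_r\le C\|f/\tau\|_r$ for $1\le r\le\infty$.
\end{lemma}
\begin{proof}
Let $E$ be the function $(1-\chi(\varrho/\la))/(\varrho-\la)$ of the operator $\D$. Then
\[(\D+V_0-\la)E=I-T,\qquad T=\chi(\D/\la)-V_0E,\]
and these operators preserve real functions. By Lemma \ref{kernel},
\[|E(x,y)|\ls\sum_{j\ge0}(2^j\la)^{n-1}(1+2^j\la d_g(x,y))^{-N}.\]
We take operator norms with respect to $\|\cdot/\tau\|_r$. Since $\tau$ is tempered, Schur's test gives $\|E\|\ls\la^{-1}$ and $\|\chi(\D/\la)\|\ls1$, uniformly in $r$. Covering $M$ by balls of radius $\la^{-1}$, we also find
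\[\sup_x\int_Z\la^n(1+\la d_g(x,y))^{-n-1}dy\ls\eta.\]
So Schur's test gives $\|\one_ZT\one_Z\|\ls\eta$, which is at most $\frac12$ for small $\eta$. Put
\[w=-\sum_{k\ge0}(\one_ZT\one_Z)^k\one_Zf,\qquad v=Ew.\]
Then $w=\one_Zw$, $\|w/\tau\|_r\le2\|f/\tau\|_r$, and $f_1=f+w-Tw$ vanishes on $Z$. The bound for $f_1$ follows. Finally $\|v/\tau\|_\infty\ls\eta$, which is at most $\frac12$ for small $\eta$.
\end{proof}

The second lemma will let us pass from a sequence of potentials to a single one.

\begin{lemma}\label{stable}
Let $q>n$ and $c>0$, let $S\subset M$ be measurable, and let $I$ be an open interval. Let $\mathcal E$ be the set of $V\in L^q(M)$ having an eigenfunction with $\la\in I$ and $\int_S|e_\la|^2>c\int_M|e_\la|^2$. Then $\mathcal E$ is contained in the closure of its interior.
\end{lemma}
\begin{proof}
Let $V\in\mathcal E$, and let $\Pi$ be the projection onto the eigenspace of the corresponding $\la$. The largest eigenvalue $c'$ of $\Pi\one_S\Pi$ exceeds $c$. By analytic perturbation theory \cite[Chapter VII]{Kato}, $\D+V+t\one_S$ has an eigenvalue $\la(t)=\la+c't+O(t^2)$. Every normalized eigenfunction $e$ for $\la(t)$ satisfies
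\[(\D+V-\la)e=(\la(t)-\la-t\one_S)e.\]
Thus $\|e-\Pi e\|_2=O(t)$, and pairing the equation with $\Pi e$ gives $\int_S|e|^2=c'+O(t)$. Fix a small $t>0$. Then $\la(t)\in I$, and $\int_S|e|^2>c$ on the whole unit sphere of its eigenspace. The resolvent depends norm continuously on the potential in $L^q$, and so does the spectral projection for a small interval around $\la(t)$. Hence $V+t\one_S$ is an interior point of $\mathcal E$.
\end{proof}

\section{Concentration on tubes: proof of Theorem \ref{tube}}
Let $\mathcal E_k$ be the set of $V\in L^q(M)$ for which there are an eigenfunction $e_\la$ and a set $S$ with
\[\la>k,\qquad|S|<\la^{\frac1k-\kappa(q)},\qquad\int_S|e_\la|^2>\frac12\int_M|e_\la|^2.\]
It suffices to show that each $\mathcal E_k$ is dense. Indeed, its interior is then dense by Lemma \ref{stable}, so a generic $V$ lies in every $\mathcal E_k$ by Baire's theorem. Theorem \ref{tube} follows from Lemma \ref{interior} and
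\begin{equation}\label{holder}
\|e_\la\|_p\ge|S|^{\frac1p-\frac12}\|e_\la\|_{L^2(S)}.
\end{equation}
We fix $k$ and a bounded real $V_1$, and approximate $V_1$ by elements of $\mathcal E_k$.

\subsection{A localized quasimode}
The number $\alpha_0=\frac{n-1}{2q-n-1}\in(0,1)$ satisfies $\frac{n-1}2+\frac{n+1}2\alpha_0=q\alpha_0=\kappa(q)$. Since $q>\frac{n+1}2$, we can choose $0<\eps<\alpha<\alpha_0$ with
\[\gamma:=\tfrac{n-1}2+\tfrac{n+1}2\alpha-n\eps>\max\{q\alpha,\ \kappa(q)-\tfrac1k\}.\]
Fix $K\ge(2n+3)/\eps$. Take coordinates $x=(x_1,x')$ centered at a point of $M$ in which $x_1$ is the signed distance to a hypersurface and $g=dx_1^2+g'(x,dx')$. For large $\la$ put
\[r=\la^{-\alpha},\qquad w=(r/\la)^{1/2},\qquad z=(x_1/r,\,x'/w),\qquad S=\{|z|\le2\la^\eps\}.\]
Then $|S|\approx\la^{-\gamma}$. With $\langle z\rangle=(1+|z|^2)^{1/2}$, let $A=\langle z\rangle^{-K}$ on $S$ and $A=\langle2\la^\eps\rangle^{-K}$ on $M\setminus S$. Since $A^{-1/K}\ge1$ has Lipschitz constant $O(\la)$, the function $A$ is $(C_0,K)$-tempered for a fixed $C_0$. Define
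\[a=\chi(\la^{-\eps}|z|)\langle z\rangle^{-K},\qquad u_0=a\cos\la x_1,\qquad f=(\D+V_1-\la)u_0.\]
Then $a=A$ on $S$, and all $z$-derivatives of $a$ are $O(A)$. We claim that
\begin{equation}\label{tubef}
|f|\ls A/r.
\end{equation}
Let $\mathfrak p(x,\xi)$ be the full symbol of $\D$ in our coordinates. Its Taylor remainder of order $N\ge1$ at $\la\ee_1$, with increment $\xi$, is $O(\la^{1-N}|\xi|^N)$ for all $\xi$. Moreover $\int|\xi|^N|\hat a|\,d\xi\ls w^{-N}$ because $K>n$, and smooth kernels contribute $O(\la^{-\infty})$. Hence
\[\D(ae^{i\la x_1})=e^{i\la x_1}\sum_{|j|<N}\frac1{j!}\partial_\xi^j\mathfrak p(x,\la\ee_1)D_x^ja+O(\la(\la w)^{-N})\]
uniformly on $M$. As $\la w=\la^{(1-\alpha)/2}$, the error is $O(A)$ for large $N$. At $\xi=\la\ee_1$ we have $\mathfrak p=\la+O(1)$, $\partial_{\xi_1}\mathfrak p=O(1)$ and $\partial_{\xi'}\mathfrak p=O(\la^{-1})$. The terms with $|j|\ge2$ are $O(\la(\la w)^{-2}A)=O(A/r)$. This proves \eqref{tubef}.

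Let $\eta$ be given by Lemma \ref{correct}. For a small fixed $\eps_0>0$, the set $Z=\{x\in S:|\cos\la x_1|\le\eps_0\}$ is $\eta$-thin. Since $1/r=o(\la)$, the lemma applies with $V_0=V_1$ and $\tau=\eps_0A$. The function $u=u_0+v$ satisfies
\[(\D+V_1-\la)u=f_1,\qquad|f_1|\ls A/r,\qquad f_1=0\ \text{ on }Z,\qquad|u|\ge\eps_0A/2\ \text{ on }S\setminus Z.\]
Let $W=-f_1/u$ on $S\setminus Z$ and $W=0$ elsewhere. Then $|W|\ls\la^\alpha\one_S$, so for $0\le t\le1$,
\begin{equation}\label{small}
\|W+t\one_S\|_q\ls\la^{\alpha-\gamma/q}\to0.
\end{equation}
Put $H_t=\D+V_1+W+t\one_S$. We have $(H_t-\la-t)u=\one_{M\setminus S}(f_1-tu)=O(\la^{1-K\eps})$, while $u\gs1$ for $|x|\le\la^{-1}$. By the choice of $K$, for large $\la$,
\begin{equation}\label{quasi}
\|(H_t-\la-t)u\|_2\le\la^{-n-1}\|u\|_2,\qquad0\le t\le1.
\end{equation}

\subsection{Choice of the parameter}
We now use an eigenvalue variation argument in the spirit of Hassell \cite{Ha}. The eigenvalues of $H_t$ form analytic branches $E_j(t)$ with normalized eigenfunctions $e_j(t)$, and $E_j'(t)=\int_S|e_j(t)|^2\ge0$ (see \cite[Chapter VII]{Kato}). By \eqref{quasi}, the sets
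\[I_j=\{t\in[0,1]:|E_j(t)-\la-t|\le\la^{-n-1}\}\]
cover $[0,1]$. Only $O(\la^n)$ of them are nonempty, by Weyl's law and $H_0\ge\D-\la$.

Suppose that $E_j'\le\frac12$ on $I_j$ for every $j$. Then $E_j(t)-t$ has slope at most $-\frac12$ whenever it is within $\la^{-n-1}$ of $\la$. So $I_j$ is an interval of length at most $4\la^{-n-1}$, and the $I_j$ cannot cover $[0,1]$. Therefore some $H_t$ has an eigenfunction with eigenvalue $\la+O(1)$ and more than half of its mass on $S$. For large $\la$ this gives $V_1+W+t\one_S\in\mathcal E_k$, and \eqref{small} completes the proof.\qed

\section{Concentration at a point: proof of Theorem \ref{point}}
In this section $M$ is the flat torus and $h$ is a product near $M$. Separation of variables in the collar shows that $\D-P$ is smoothing. Theorem \ref{point} reduces to the following statement.

\begin{proposition}\label{focus}
Let $V_1$ be a real trigonometric polynomial with mean zero, and let $\eps>0$. There are arbitrarily large $\la$ for which one can find a bounded real $V$ with $\|V-V_1\|_{2n}\le\eps$, and a solution $u\ne0$ of $(\D+V)u=\la u$, such that
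\[|u(x)|\ge\eps^{-1}\la^{\frac{n-1}2}\|u\|_2\qquad\text{for }|x|\le\la^{-1}.\]
\end{proposition}

Indeed, let $\mathcal E_k$ now be the set of $V\in L^{2n}(M)$ for which there are $e_\la$ and $S$ with $\la>k$, $|S|<\la^{-n}$ and $\int_S|e_\la|^2>k\la^{-1}\int_M|e_\la|^2$. Adding a constant to a potential only shifts its eigenvalues, so Proposition \ref{focus} shows that $\mathcal E_k$ is dense. By Lemma \ref{stable}, a generic $V$ lies in every $\mathcal E_k$. Then \eqref{holder} gives $\|e_\la\|_p\ge k^{1/2}\la^{\frac{n-1}2-\frac np}\|e_\la\|_2$, and Lemma \ref{interior} yields Theorem \ref{point}.

Here is the idea of the construction. At each of $L$ dyadic distances from the origin we place a family of thin beams. Their ends overlap in a very small set, so a potential with small $L^{2n}$ norm can confine them. Their middle parts are disjoint, and there a weak potential couples them to a large spherical wave focused at the origin.

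\subsection{A two-sided Besicovitch configuration}
We use a variant of the digit construction in Keich \cite{Ke}.

\begin{lemma}\label{bes}
For every $m\ge1$ there are $2^m$ affine functions $\ell$, with $|\ell'|\le1$ and $|\ell|\le5$ on $[-5,5]$, such that
\begin{enumerate}
\item for $|t|\le1$, their values at $t$ are at least $2^{-m}/3$ apart;
\item for $4\le|t|\le5$, the $2^{-m}$-neighborhood of their values at $t$ has length $O(1/m)$.
\end{enumerate}
The slopes can be taken distinct and outside any given finite set.
\end{lemma}
\begin{proof}
Let $c(\varsigma,t)=2+\frac t2-\varsigma(1+t)$, and consider
\[\ell(t)=\sum_{i=1}^m\eps_i2^{-i}c(i/m,t),\qquad\eps_i\in\{0,1\}.\]
Then $|\ell'|\le\frac12$, and $|\ell|\le\frac92$ on $[-5,5]$. For $|t|\le1$ the numbers $c_i=c(i/m,t)$ are nonincreasing and at least $\frac12$. So two functions whose digits first differ at $i$ differ by at least $2^{-i}c_i-\sum_{j>i}2^{-j}c_j\ge2^{-m-1}$.

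For $4\le|t|\le5$, the function $c(\cdot,t)$ vanishes at some $\varsigma_0\in[0,\frac45]$. Let $k=\lfloor m\varsigma_0\rfloor$. Then $|c_i|\le6(i-k)/m$ for $i>k$, so these digits contribute $O(2^{-k}/m)$. The length in (2) is therefore $O(2^k(2^{-k}/m+2^{-m}))=O(1/m)$. A sufficiently small perturbation of the slopes gives the last assertion.
\end{proof}

\subsection{The waves}
Let $\gamma=10^{-3}$. Rational points are dense in the sphere, so we can fix distinct rational unit vectors $\xi_1,\xi_2$ with $|\xi_1-\xi_2|<\gamma$, neither orthogonal to a frequency of $V_1$. We only consider $\la$ with $\la\xi_1,\la\xi_2\in\mathbb Z^n$. Near the origin we use orthonormal coordinates $(x_1,x_2,x'')$ in which $\xi_1=\ee_1$ and $\xi_2$ lies in the $(x_1,x_2)$-plane.

We shall choose a small $\rho>0$, a large $L$, a large $m$ and a large $\la$, in this order. \emph{From now on the constants in $\ls,\gs,\approx$ are independent of all four parameters. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\la\to\infty$ and may depend on the other choices.} Let $B_\rho=\{|x|<\rho\}$. Fix $\vartheta\in C_0^\infty((-5,5))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-4,4]$, and a nonzero $\phi\ge0$ in $C_0^\infty((-\frac18,\frac18))$.

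We define finitely many waves $a_je^{i\la\varphi_j}$, with $a_j$ and $\varphi_j$ independent of $\la$, and unit directions $\xi_j=\nabla\varphi_j$. For $j\ge1$ the phase is $\varphi_j=\xi_j\cdot x$.

\emph{Background waves $(j=1,2)$.} Let $a_j=e^{-iS_j}$, where $S_j$ is a real trigonometric polynomial with $\xi_j\cdot\nabla S_j=V_1$.

\emph{Beams $(j\ge3)$.} For each $s=\pm2^{-l}\rho$, $1\le l\le L$, put
\[t=\frac{x_1}{\gamma s},\qquad y=\frac{x_2-s}{\gamma^2s},\qquad z=\frac{x''}{\gamma s},\qquad Q_s=\{|t|\le5,\ |y|\le6,\ |z|\le5\},\]
with $z=0$ if $n=2$. The sets $Q_s$ are disjoint, and their union $Q$ is a compact subset of
\[\Gamma=\{x\in B_\rho\setminus\{0\}:\ |x/|x|-\ee_2|<10\gamma\ \text{ or }\ |x/|x|+\ee_2|<10\gamma\}.\]
To each $s$ and each $\ell$ from Lemma \ref{bes} we associate the amplitude
\[a_j=L^{-\frac12}|s|^{-\frac n2}\vartheta(t)^{2n}\vartheta(|z|)\phi\big(2^m(y-\ell(t))\big),\]
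supported in $Q_s$, and the unit vector $\xi_j$ in the direction of $\ee_1+\gamma\ell'\ee_2$. Note that $\xi_j\cdot\nabla$ annihilates $z$ and $y-\ell(t)$. Applying the lemma separately for each $s$, we make all the $\xi_j$, $j\ge1$, distinct. They lie in the $(x_1,x_2)$-plane within $\gamma$ of $\ee_1$, and $\sum_{j\ge1}\|a_j\|_2^2\ls1$.

\emph{The spherical wave $(j=0)$.} Write $x=\varrho\theta$ with $\theta\in S^{n-1}$. Fix a nonzero smooth even function $\psi_0\ge0$ on $S^{n-1}$, supported within $\gamma/2$ of $\pm\ee_2$. Let $k_s$ be the sum of the beam amplitudes belonging to $s$. If $\theta\in\operatorname{supp}\psi_0$ and $s\theta_2>0$, the ray $\R_+\theta$ crosses $Q_s$ inside $\{|t|\le1,|z|\le1\}$, where the beams are disjoint. Since $|dt/dy|\le\gamma^2$ on the ray, it crosses each of the $2^m$ beams transversally. Hence
\begin{equation}\label{ray}
\int_0^\infty k_s(\varrho\theta)\,d\varrho\approx L^{-\frac12}|s|^{1-\frac n2}.
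\end{equation}
Put $\Lambda=L^{1/8}$, $\psi=\Lambda\psi_0+\rho^{\frac{n+1}2}>0$, and
\[\zeta(\varrho\theta)=\frac{\psi_0(\theta)}L\sum_{s:\,s\theta_2>0}\frac{\int_\varrho^\infty k_s(\varrho'\theta)d\varrho'}{\int_0^\infty k_s(\varrho'\theta)d\varrho'},\qquad\Theta=\frac{\Lambda\zeta+\rho^{\frac{n+1}2}\vartheta(5\varrho/\rho)}{\psi(\theta)},\]
where $\zeta=0$ if $\psi_0(\theta)=0$. Then $\Theta\in C_0^\infty(B_\rho)$, and $\Theta=1$ near the origin. We set
\[\varphi_0=|x|,\qquad a_0=e^{-i\frac{(n-1)\pi}4}\varrho^{-\frac{n-1}2}\psi(\theta)\Theta.\]
Since $\zeta\ls l/L$ for $\varrho\ge2^{-l}\rho$, we have $\|a_0\|_2\ls1$. To continue this wave through its focus, let
\[\Psi(X)=\tfrac12(2\pi)^{-\frac{n-1}2}\int_{S^{n-1}}\psi(\theta)\cos(X\cdot\theta)\,d\theta,\qquad w(x)=\la^{\frac{n-1}2}\Psi(\la x)\Theta(x).\]
We have $(\Delta+1)\Psi=0$. Stationary phase gives
\begin{equation}\label{Psi}
\Psi(X)=|X|^{-\frac{n-1}2}\psi\big(\tfrac X{|X|}\big)\cos\big(|X|-\tfrac{(n-1)\pi}4\big)+O(|X|^{-\frac{n+1}2}),\qquad|X|\to\infty,
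\end{equation}
with the same bound for the gradient of the remainder. In particular $w=\re(a_0e^{i\la\varphi_0})+O(\la^{-1})$ outside any fixed neighborhood of $0$. Everywhere on $M$ we have $w=O(\omega)$, where
\[\omega(x)=(d_g(x,0)+\la^{-1})^{-\frac{n-1}2}.\]

\subsection{The transport errors}
We use two standard consequences of the symbol expansion. If $\alpha$ is smooth, and $\Phi$ is real and smooth with $\nabla\Phi\ne0$ near its support, then uniformly on $M$
\begin{equation}\label{wkb}
P(\alpha e^{i\la\Phi})=\la|\nabla\Phi|\alpha e^{i\la\Phi}+O(1).
\end{equation}
If $\Phi=\xi\cdot x$ with $|\xi|=1$, then $(P-\la)(\alpha e^{i\la\Phi})=-i(\xi\cdot\nabla\alpha)e^{i\la\Phi}+O(\la^{-1})$. Both statements also hold for $\D$. Define
\[d_0=-ie^{-i\frac{(n-1)\pi}4}\varrho^{-\frac{n-1}2}\psi\,\partial_\varrho\Theta,\qquad d_j=-i\xi_j\cdot\nabla a_j\ \ (j\ge1),\qquad b_j=d_j+V_1a_j.\]
Then $b_1=b_2=0$, and $b_j$ is supported in $Q$ for $j\ge3$. Since $\nabla\Theta$ vanishes near $0$, \eqref{Psi} and \eqref{wkb} give
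\[(P^2-\la^2)w=2\la\re(d_0e^{i\la\varphi_0})+O(1)=(P+\la)\re(d_0e^{i\la\varphi_0})+O(1).\]
The Poisson semigroup is a contraction on $L^\infty$, so $(P+\la)^{-1}$ has norm at most $\la^{-1}$ there. Also $(\D-P)w=O(\la^{-\infty})$, because $w$ is a superposition of the functions $\Theta e^{i\la\theta\cdot x}$. Thus $u_1=w+\re\sum_{j\ge1}a_je^{i\la\varphi_j}$ satisfies
\begin{equation}\label{u1}
(\D+V_1-\la)u_1=R+\re\sum_{j\ge3}b_je^{i\la\varphi_j}+O(\la^{-1}),\qquad R=\re(d_0e^{i\la\varphi_0})+V_1w.
\end{equation}

Let $|a|$ and $|b|$ be the Euclidean norms of the vectors $(a_j(x))_{j\ge0}$ and $(b_j(x))_{j\ge0}$. The background waves ensure $|a|\ge1$. The key estimate is
\begin{equation}\label{cost}
\big\||b|/|a|\big\|_{2n}\ls\rho^{\frac12}+L^{-\frac18}+C_{\rho,L}\,m^{-\frac1{4n}}.
\end{equation}
To prove it, note that $b$ vanishes outside $B_\rho$, so the terms $V_1a_j$ contribute $\ls\rho^{1/2}$. On the rays in \eqref{ray} we have $k_s\le|a|$, since the beams are disjoint there. Hence
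\begin{equation}\label{d0}
|d_0|\ls\one_{B_\rho}+\Lambda L^{-\frac12}|a|\sum_s|s|^{-\frac12}\one_{Q_s}.
\end{equation}
Each function $|s|^{-1/2}\one_{Q_s}$ has $L^{2n}$ norm $\ls1$; this is where the exponent $2n$ enters. So the sum in \eqref{d0} contributes $\ls\Lambda L^{-\frac12+\frac1{2n}}\le L^{-1/8}$.

It remains to treat $d_j$ for $j\ge3$. In $Q_s$ these vanish unless $4\le|t|\le5$. With $H=\vartheta(|z|)(\sum_\ell\phi(2^m(y-\ell(t)))^2)^{1/2}$, we have
\[\frac{(\sum_{j\ge3}|d_j|^2)^{1/2}}{|a|}\le C_{\rho,L}\frac{\vartheta(t)^{2n-1}H}{1+\vartheta(t)^{2n}H}\le C_{\rho,L}H^{\frac1{2n}}.\]
For these $t$, Lemma \ref{bes}(2) and $\int H^2dy\ls1$ give $\int H\,dy\ls m^{-1/2}$. This proves \eqref{cost}.

\subsection{The oscillating potential}
For $x\in\Gamma$, define a Hermitian matrix $\mathcal A(x)$ by
\[(\mathcal Ac)_i=|a|^2c_i+a_i\sum_{j\ne i}\bar a_jc_j.\]
We claim that $\mathcal A\ge|a|^2/10$. If $\max|a_i|^2\le|a|^2/2$, this follows from $\mathcal A=|a|^2I+aa^*-\operatorname{diag}(|a_i|^2)$. Otherwise the off-diagonal part has Hilbert--Schmidt norm $(|a|^4-\sum|a_i|^4)^{1/2}\le\frac{\sqrt3}2|a|^2$, and the claim follows again.

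Take $\chi_1\in C_0^\infty(\Gamma)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $Q$. Set
\[c=-2\chi_1\mathcal A^{-1}b,\qquad U=\sum_{j\ge0}a_je^{i\la\varphi_j},\qquad G=\sum_{j\ge0}c_je^{i\la\varphi_j},\qquad W=\re(UG).\]
Then $|a||c|\le20|b|/|a|$. Keeping $w$ and $a_0$ fixed, we now multiply the $a_j$, $j\ge3$, by independent random signs. The corresponding $b_j$ and $c_j$ change by the same signs, and \eqref{u1} and \eqref{cost} remain valid. By Cauchy--Schwarz and Khintchine's inequality, $\mathbb E|UG|^{2n}\ls(|a||c|)^{2n}$ at every point. So for each $\la$ we can fix signs with
\begin{equation}\label{W}
\|W\|_{2n}\ls\big\||b|/|a|\big\|_{2n}.
\end{equation}
There are finitely many choices of signs, so the $O$-terms are uniform in them.

We have $Wu_1=\frac12\re(U^2G+U\bar UG)+O(\la^{-1})$. The terms of $U^2G$ have phases $\varphi_i+\varphi_j+\varphi_k$, and those of $U\bar UG$ have phases $\varphi_i-\varphi_j+\varphi_k$. The terms of the second kind with $j\in\{i,k\}$ contribute
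\begin{equation}\label{res}
\tfrac12\re\sum_j(\mathcal Ac)_je^{i\la\varphi_j}=-\chi_1\re\sum_jb_je^{i\la\varphi_j}.
\end{equation}

Every other phase $\Phi$ satisfies $|\nabla\Phi|\notin\{0,1\}$ on $\Gamma$. Indeed, all the products $\xi_i\cdot\xi_j$ are at least $-\frac1{10}$ there. Hence $|\xi_i+\xi_j+\xi_k|>1$ and $|\xi_i+\xi_k|>1$, and the latter gives $\xi_i-\xi_j+\xi_k\ne0$. Moreover,
\[|\xi_i-\xi_j+\xi_k|^2-1=2(\xi_i-\xi_j)\cdot(\xi_k-\xi_j).\]
If $j\notin\{i,k\}$, both differences are nonzero. On the part of $\Gamma$ where $\xi_0$ is close to $\pm\ee_2$, each makes an angle less than $\pi/16$ with one of the lines $\R\ee_2$ and $\R(\ee_1\mp\ee_2)$. These lines meet at the angle $\pi/4$, so the two differences are not orthogonal.

For each of these other terms $\re(\alpha e^{i\la\Phi})$ of $Wu_1$, subtract from $u_1$ the function
\[\la^{-1}(|\nabla\Phi|-1)^{-1}\re(\alpha e^{i\la\Phi}).\]
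The result is a real function $u_0=u_1+O(\la^{-1})$. By \eqref{wkb}, \eqref{u1} and \eqref{res},
\begin{equation}\label{f}
f:=(\D+V_1+W-\la)u_0=(1-\chi_1)R+O(\la^{-1}).
\end{equation}
Plane waves with distinct directions are asymptotically orthogonal. Also $\|w\|_2\le\|a_0\|_2+o(1)$ by dominated convergence. Hence $\|u_0\|_2\ls1$ for large $\la$.

\subsection{Proof of Proposition \ref{focus}}
Let $\eta$ be the constant of Lemma \ref{correct} for $(2,n)$-tempered functions. We need two bounds on the set where $u_0$ is small. Both rest on the following fact: if $F_k$ converges uniformly on $\{|X|\le1\}$ to a real analytic function that is not identically zero, and $\eps_k\to0$, then $|\{|X|\le1:|F_k(X)|\le\eps_k\}|\to0$.

\smallskip
(i) \emph{There is $\eps_0\in(0,1)$, independent of $\rho,L,m$, such that for each compact $Y\subset M\setminus(Q\cup\{0\})$ the set $\{x\in Y:|u_0|\le\eps_0|a|\}$ is $\eta/2$-thin for large $\la$.}

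Only the waves $j=0,1,2$ are present near $Y$. So for $x$ near $Y$, the function $X\mapsto(u_0/|a|)(x+X/\la)$ on the unit ball is within $O(\la^{-1})$ of
\[\re(z_0e^{i\theta\cdot X}+z_1e^{i\xi_1\cdot X}+z_2e^{i\xi_2\cdot X})\]
for some $\theta\in S^{n-1}$ and complex $z_j$ with $\sum|z_j|^2=1$ and $|z_1|=|z_2|$. These functions form a compact family depending only on $\xi_1,\xi_2$. It does not contain zero, because $\pm\theta$ can match at most one of $\xi_1,\xi_2$. This proves (i).

\smallskip
(ii) \emph{There is $\eps_1\in(0,1)$, depending on $\rho,L,m$, such that $\{|u_0|\le\eps_1\omega\}$ is $\eta/2$-thin for large $\la$.}

It suffices to show that, for any sequences $\la\to\infty$ and $x_\la\in M$, the functions $(u_0/\omega)(x_\la+X/\la)$ have a nonzero real analytic limit along a subsequence. There are three cases. If $x_\la\to x\ne0$, we get a finite sum of plane waves, in which at least one of the frequencies $\xi_1,\xi_2$ survives. If $x_\la\to0$ and $\la|x_\la|\to\infty$, then \eqref{Psi} gives a limit $\psi(\theta)\cos(\theta\cdot X+\alpha)$, and $\psi>0$. If $\la x_\la\to X_0$, we multiply by the factor $\omega(x_\la+X/\la)/\omega(x_\la)$, which is bounded above and below and so does not affect the argument; the limit is then a nonzero multiple of $\Psi(X_0+X)$. This proves (ii).

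\smallskip
Let $\mathcal O$ be an open neighborhood of $Q\cup\{0\}$, independent of $\la$. Choose a continuous $\chi_2:M\to[0,1]$ that vanishes near $Q\cup\{0\}$ and equals $1$ outside $\mathcal O$. Put
\[\tau=\max\{\eps_1\omega,\ \eps_0\chi_2|a|\},\qquad Z=\{|u_0|\le\tau\}.\]
Then $\|\tau\|_2\ls1$, and $Z$ is $\eta$-thin for large $\la$ by (i) and (ii). The function $\omega$ is $(1,n)$-tempered and bounded below. So $\tau$ is the maximum of $\eps_1\omega$ and a fixed positive continuous function, and it is $(2,n)$-tempered for large $\la$.

We estimate $f/\tau$ by \eqref{f}. On $Q$ it is $O(\la^{-1})$. Outside $\mathcal O$ it is $\ls\eps_0^{-1}\one_{B_\rho}+O(\la^{-1})$ by \eqref{d0}. On $\mathcal O\setminus Q$ it is bounded independently of $\la$ and $\mathcal O$, since $R=O(\omega)$. If we choose $\mathcal O$ with $|\mathcal O\setminus Q|$ small enough, then for large $\la$
\[\|f/\tau\|_{2n}\ls\rho^{\frac12},\qquad\|f/\tau\|_\infty+\|V_1+W\|_\infty=O(1).\]

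Apply Lemma \ref{correct} with $V_0=V_1+W$, and let $u=u_0+v$. Then $(\D+V_0-\la)u=f_1$ vanishes on $Z$, and $|u|\ge\tau/2$ outside $Z$. Therefore
\[V=V_1+W-\one_{M\setminus Z}\,f_1/u\]
is real and bounded, and $(\D+V)u=\la u$. By \eqref{cost} and \eqref{W},
\[\|V-V_1\|_{2n}\ls\rho^{\frac12}+L^{-\frac18}+C_{\rho,L}\,m^{-\frac1{4n}}.\]
Moreover $\|u\|_2\le\|u_0\|_2+\|\tau\|_2\ls1$. For $|x|\le\la^{-1}$ we have $w\gs\Lambda\la^{\frac{n-1}2}$ by the definition of $\Psi$, while $|u-w|\le\la^{\frac{n-1}2}+O(1)$. Hence $|u|\gs L^{1/8}\la^{\frac{n-1}2}\|u\|_2$ there, once $L$ and $\la$ are large. Choosing $\rho$, $L$, $m$ and $\la$ in turn proves Proposition \ref{focus}, and Theorem \ref{point} follows.\qed

\end{document}
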